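\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Self-avoiding walk on percolation clusters]{Lipschitz continuity and concentration for self-avoiding walk on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n$ count the open self-avoiding paths of length $n$ from a point of the infinite cluster of supercritical Bernoulli percolation on $\Z^d$. Lacoin showed that $\mu(p)=\limsup Z_n^{1/n}$ is deterministic and left its regularity open. For $d=2$ we prove that $\mu$ is Lipschitz continuous away from $p_c$ and that the variance of $\log Z_n$ is at most linear. For every $d\ge2$ we prove that $n^{-1}\log Z_n$ converges at a polynomial rate and that $\mu$ is H\"older continuous. We adapt the effective radius, introduced by Can and Nguyen for the chemical distance. The new ingredient is a way of rerouting a self-avoiding path around a closed edge that keeps almost all of the path.
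\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and main results}
Self-avoiding walk on a percolation cluster is a standard model of a polymer in a porous medium. Let $d\ge2$, and let the nearest-neighbour edges of $\Z^d$ be independently open with probability $p$ and closed otherwise. For $p>p_c=p_c(d)$ there is almost surely a unique infinite open cluster $\Ci$; see \cite{Gr}. In this paper a \emph{path} is always self-avoiding. Let $Z_n(x)$ be the number of open paths of length $n$ starting at $x$. Let $x^*$ be the point of $\Ci$ closest to $x$ in the supremum norm, with ties broken lexicographically, and put
\[
Z_n^*:=Z_n(0^*)\in[1,(2d)^n].
\]

Lacoin \cite{L1} proved that the \emph{quenched connective constant}
\[
\mu(p):=\limsup_{n\to\infty}Z_n(x)^{1/n}
\]
almost surely takes the same deterministic value for all $x\in\Ci$, and that $\mu(p)/p$ is non-decreasing. He showed that $\mu(p)<p\mu(1)$ for all $p<1$ when $d=2$ \cite{L1}, and for some $p>p_c$ when $d$ is large \cite{L2}. He conjectured that the limit exists, a question repeated by Grimmett \cite[Section 2.3]{Gr2}, and observed that even the continuity of $\mu$ was unclear. The fluctuations of $\log Z_n$ are the subject of predictions in the physics literature \cite{LM}. To our knowledge, no modulus of continuity for $\mu$, no rate of convergence and no bound on these fluctuations has been published. We obtain all three.

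Throughout, $p_0\in(p_c,1)$ is fixed, $p,q\in[p_0,1]$, and $C,c>0$ denote constants depending only on $d$ and $p_0$.

\begin{theorem}\label{lip}
Let $d=2$. Then $|\mu(p)-\mu(q)|\le C|p-q|$.
\end{theorem}

\begin{theorem}\label{var}
Let $d=2$. Then $\Var_p(\log Z_n^*)\le Cn$ for all $n\ge1$.
\end{theorem}

\begin{theorem}\label{rate}
Let $d\ge2$. For all $n\ge2$,
\begin{equation}\label{eqrate}
\pr_p\big(|\log Z_n^*-n\log\mu(p)|\ge Cn^{1-1/600}\big)\le Ce^{-c\log^2n}.
\end{equation}
Moreover, $|\mu(p)-\mu(q)|\le C|p-q|^{1/150}$.
\end{theorem}

\begin{remark}
The exponent in Theorem \ref{lip} is optimal, since the monotonicity of $\mu(p)/p$ gives $\mu(q)-\mu(p)\ge q-p$ for $q>p$. The exponents in Theorem \ref{rate} are not optimized. The existence of $\lim Z_n(x)^{1/n}$ is a by-product of \eqref{eqrate}. We do not prove the analogues of Theorems \ref{lip} and \ref{var} for $d\ge3$.
\end{remark}

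The models for these statements come from first-passage percolation. Kesten \cite{K93} proved a linear variance bound there. For the chemical distance, concentration was studied by Garet and Marchand \cite{GM} and by Can and Nguyen \cite{CN}. Lipschitz continuity of its time constant is due to Cerf and Dembin \cite{CD}, with another proof by Can, Nakajima and Nguyen \cite{CNN}. Self-avoiding paths have also been studied in environments without forbidden edges; see Gandolfi and Kesten \cite{GK}, Chino and Sakai \cite{CS}, and Chang and Zheng \cite{CZ}.

\subsection{Method of the proof}
Can and Nguyen \cite{CN} attach to each edge $e$ an \emph{effective radius} $R_e$. This is the size of the smallest box in which a geodesic through $e$ can be replaced by an open detour. The radii are locally determined and have light tails, so greedy lattice animals control their sum along any path. Can and Nguyen also compare the percolation model with a truncated one, in which closed edges may be used at a large finite cost. We use both devices.

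A detour for a geodesic may touch the rest of the path, because erasing the resulting loop only helps. For us it is harmful. The path may cross the box many times, and the erased loop may contain most of its length. We must therefore reconnect the strands in the box so that everything outside is kept and the result is still one path.

\medskip
\noindent\textbf{Part A: Rerouting.}
In the plane we show that this is possible as soon as a box of radius $R$ contains of order $\log R$ disjoint open circuits around $e$ (Lemma \ref{reroute}). This defines our effective radius. Minimizing the number of edges off the circuits is borrowed from the irrelevant vertex technique \cite{RS}, and the counting step is of Davenport--Schinzel type \cite{DS}.

For $d\ge3$ we have no bounded-cost rerouting. Instead, we move the two loose ends created by a closed edge using P\'osa rotations \cite{Po}, in the spirit of Woodall's hopping lemma \cite{Wo}. An isoperimetric argument repairs a path of length $\ell$ at cost $\ell^{0.45}$ per closed edge (Proposition \ref{repair}). What matters is that $0.45<1/2$.

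\medskip
\noindent\textbf{Part B: A penalized partition function in the plane.}
Rerouting changes the length of a path and may move its starting point $\gamma_0$. For $d=2$ and $n\ge16$ we therefore set
\[
w(\gamma):=\exp\big(-n^{1/4}\|\gamma_0\|-3\,\big||\gamma|-n\big|\big),\qquad W_n:=\sum_{\gamma\text{ open}}w(\gamma).
\]
The sum runs over paths of all lengths, including zero. Let $\nabla_e\ge0$ be the value of $\log W_n$ with $e$ open minus its value with $e$ closed.

\begin{theorem}\label{infl}
For $d=2$ and $n\ge16$, we have $\sum_e\E_p[\nabla_e+\nabla_e^2]\le Cn$.
\end{theorem}

\begin{theorem}\label{comp}
For $d=2$ and $n\ge16$, we have $\E_p[(\log W_n-\log Z_n^*)^2]\le Cn^{2/3}$.
\end{theorem}

Combining such an influence bound with Russo's formula is the route to Lipschitz continuity taken in \cite{CNN}.

\medskip
\noindent\textbf{Part C: Truncated bridges.}
A \emph{bridge} is a path whose first coordinate attains its minimum at the initial vertex and its maximum at the final vertex. Let $\mathrm{cl}(\gamma)$ be the number of closed edges of $\gamma$. Summing over all bridges of length $\ell$ from $x$, define
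\[
B_\ell(x):=\sum_\gamma e^{-\ell^{0.47}\mathrm{cl}(\gamma)},\qquad
g_p(\ell):=\frac{\E_p\log B_\ell(0)}{\ell},\qquad
G_p(n):=\max_{n^{1/3}\le\ell\le n}g_p(\ell)\vee0 .
\]
The penalty $\ell^{0.47}$ exceeds the cost of a repair, yet is small enough for $\log B_\ell$ to concentrate.

\begin{theorem}\label{trunc}
Let $d\ge2$ and let $n$ be large. With probability at least $1-Ce^{-c\log^2n}$,
\[
\Big|\frac1N\log Z_N^*-G_p(n)\Big|\le n^{-1/300}\qquad\text{for all }N\in[n^2,n^4].
\]
\end{theorem}

\subsection{Proof of the main results assuming Theorems \ref{infl}, \ref{comp} and \ref{trunc}}
We begin with Theorem \ref{rate}. Let $n$ be large and $n\le n'\le n^2$. Applying Theorem \ref{trunc} to $n$ and $n'$ with $N=(n')^2$ gives $|G_p(n)-G_p(n')|\le2n^{-1/300}$. Summing along $n,n^2,n^4,\dots$ shows that $G_p(n)$ has a limit $\lambda(p)$, with
\begin{equation}\label{cauchy}
|G_p(n)-\lambda(p)|\le Cn^{-1/300}.
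\end{equation}
Theorem \ref{trunc} with $n=\lfloor\sqrt N\rfloor$ now gives \eqref{eqrate} with $\lambda(p)$ in place of $\log\mu(p)$. By the Borel--Cantelli lemma these two numbers are equal.

Let $q_e$ be the fraction of $B_\ell(0)$ carried by bridges through $e$, so that $\sum_eq_e=\ell$. By Jensen's inequality, closing an open edge $e$ lowers $\log B_\ell(0)$ by at most $\ell^{0.47}q_e$. Russo's formula then gives $0\le\frac{d}{dp}g_p(\ell)\le\ell^{0.47}/p$. With \eqref{cauchy} we get
\[
|\lambda(p)-\lambda(q)|\le Cn^{-1/300}+Cn^{0.47}|p-q|.
\]
Taking $n=\lceil|p-q|^{-2}\rceil$ completes the proof of Theorem \ref{rate}.

Now let $d=2$. By \eqref{weights} below, $\sum_e\sup\nabla_e<\infty$, so Russo's formula applies to $\log W_n$. Theorem \ref{infl} yields
\[
|\E_p\log W_n-\E_q\log W_n|\le Cn|p-q|.
\]
By Theorem \ref{comp} and \eqref{eqrate}, $n^{-1}\E_p\log W_n\to\log\mu(p)$. This proves Theorem \ref{lip}. The Efron--Stein inequality and Theorem \ref{infl} give $\Var_p(\log W_n)\le Cn$. Theorem \ref{var} then follows from Theorem \ref{comp}. \qed

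\subsection{Organization and notation of this paper}
Sections \ref{s2} and \ref{s3} carry out Part A. Theorems \ref{infl}, \ref{comp} and \ref{trunc} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively. ``Large'' means larger than a constant depending on $d$ and $p_0$.

\begin{itemize}
\item \emph{Boxes.} We write $\|\cdot\|$ for the supremum norm, $\Lambda_r(x):=\{y\in\Z^d:\|y-x\|\le r\}$ and $\Lambda_r:=\Lambda_r(0)$. For an edge $e$, $\Lambda_r(e)$ is the box centred at its lexicographically smaller endpoint.
\item \emph{Paths.} In $\gamma'\setminus\gamma$ and $\gamma\triangle\gamma'$, paths are regarded as sets of edges. A \emph{walk} need not be self-avoiding.
\item \emph{The good event.} Given a scale $n$, let $L:=\lceil\log^2n\rceil$ and $M:=\lceil\log^3n\rceil$. Let $\cG_n$ be the event that, for every $x\in\Lambda_{n^{20}}$:
\begin{itemize}
\item[(G1)] $\|x^*-x\|\le L$;
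\item[(G2)] if $x\in\Ci$, then every $y\in\Ci\cap\Lambda_{4L}(x)$ is joined to $x$ by an open path of length at most $M$;
\item[(G3)] if $x\notin\Ci$, then its open cluster lies in $\Lambda_L(x)$;
\item[(G4)] if $d=2$ and $r\le n$, then $\Lambda_{r+L}(x)\setminus\Lambda_r(x)$ contains an open circuit surrounding $\Lambda_r(x)$.
\end{itemize}
\item \emph{Shadows.} On $\cG_n$, let $x_0,\dots,x_j\in\Lambda_{n^{19}}$ satisfy $\|x_{i+1}-x_i\|\le L$. Their \emph{shadow} is the open walk joining $x_0^*,\dots,x_j^*$ by shortest open paths, chosen by a fixed rule. Its $i$-th piece has at most $M$ steps and lies in $\Lambda_{2M}(x_i)$.
\end{itemize}

We use four standard estimates; see \cite{AP}, \cite[Section 2]{GM} and \cite[Chapters 7, 8 and 11]{Gr}. Each of the following events has probability at most $Ce^{-ct}$:
\begin{itemize}
\item $\|0^*\|\ge t$;
\item the open graph distance from $0$ to a given $x$ is finite and at least $t$, provided $t\ge C\|x\|$;
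\item the cluster of $0$ is finite and leaves $\Lambda_t$;
\item for $d=2$, a given dual vertex starts a dual path of diameter $t$ crossing only closed edges.
\end{itemize}
The constants are uniform in $p\in[p_0,1]$. For the first and last events this is monotonicity. The other two estimates follow from a block renormalization whose only input is the probability of a fixed finite-volume event, and this is continuous in $p$. A union bound gives
\begin{equation}\label{good}
\pr_p(\cG_n^c)\le Ce^{-c\log^2n}.
\end{equation}

\section{The effect of closing an edge in the plane}\label{s2}

In this section $d=2$.

\subsection{Effective radius and its applications}
Everything rests on the following deterministic statement.

\begin{lemma}\label{reroute}
Let $\Gamma_1,\dots,\Gamma_m$ be vertex-disjoint circuits in a box $\Lambda$, with each $\Gamma_{j+1}$ inside $\Gamma_j$ and $m\ge200\log|\Lambda|$. Let $D$ be the set of vertices on or inside $\Gamma_m$. Let $\gamma$ be a path that ends outside $\Lambda$ and starts either outside $\Lambda$ or in $D$. Then there is a path $\gamma'$ with the same endpoints such that:
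\begin{itemize}
\item[(i)] every edge of $\gamma'$ belongs to $\gamma$ or to one of the circuits;
\item[(ii)] every edge of $\gamma$ not contained in $\Lambda$ belongs to $\gamma'$;
\item[(iii)] from its first vertex outside $\Lambda$ onwards, $\gamma'$ avoids $D$.
\end{itemize}
\end{lemma}

The proof is given in Section \ref{s22}.

\begin{definition}
The \emph{effective radius} $R_e$ is the least $k\ge1$ such that $\Lambda_k(e)$ contains at least $200\log|\Lambda_k|$ vertex-disjoint open circuits, each having both endpoints of $e$ strictly inside.
\end{definition}

\begin{proposition}\label{tail}
The event $\{R_e=k\}$ depends only on the edges in $\Lambda_k(e)$, and $\pr_p(R_e\ge k)\le Ce^{-c\sqrt k}$. On $\cG_n$ with $n$ large, $R_e\le L^2$ for all $e$ in $\Lambda_{n^{20}}$.
\end{proposition}

\begin{proof}
The first claim is immediate. For large $k$, the set $\Lambda_k(e)\setminus\Lambda_1(e)$ contains $\lfloor\sqrt k\rfloor-1\ge200\log|\Lambda_k|$ disjoint concentric annuli of width $\lfloor\sqrt k\rfloor$. If $R_e>k$, one of them has no open circuit and so is crossed by a dual path. This has probability at most $Ck^2e^{-c\sqrt k}$. For $k=L^2$ it is excluded by (G4).
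\end{proof}

\begin{proposition}\label{bypass}
Let $\gamma$ be a path containing $e$, and let $R_e<\infty$. There is a path $\gamma'$ not containing $e$ such that $\gamma'\setminus\gamma$ is open and $\gamma\triangle\gamma'$ lies in $\Lambda_{R_e+1}(e)$. An endpoint of $\gamma$ outside $\Lambda_{R_e}(e)$ is kept. An endpoint inside this box is replaced by a vertex of $\Lambda_{R_e+1}(e)$.
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda_{R_e}(e)$. If $\gamma\subset\Lambda$, take the path of length zero at $\gamma_0$. Otherwise apply Lemma \ref{reroute} to the part of $\gamma$ between its first and last vertices outside $\Lambda$.
\end{proof}

The next result lets us move the starting point.

\begin{proposition}\label{root}
Let $n$ be large and assume $\cG_n$. Let $\gamma$ be a path of length at least $n$ from $x\in\Lambda_{n^3}$, and let $y\in\Ci\cap\Lambda_{3L}(x)$. There is a path $\gamma'$ from $y$ such that $\gamma'\setminus\gamma$ is open, $\gamma\triangle\gamma'$ lies in $\Lambda_{L^3+1}(x)$, and no closed edge of $\gamma'$ lies in $\Lambda_{2L^2}(x)$.
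\end{proposition}

\begin{proof}
By (G4), the box $\Lambda=\Lambda_{L^3}(x)$ contains $m=L\ge200\log|\Lambda|$ disjoint open circuits surrounding $\Lambda_{2L^2}(x)$. Stop $\gamma$ at its last vertex outside $\Lambda$ and apply Lemma \ref{reroute}. Let $z$ be the last vertex of the resulting path in $D$. Then $z\in\Gamma_m$, and by (iii) the part before $z$ lies in $\Lambda$. Since $y\in\Ci$, an open path in $D$ joins $y$ to $\Gamma_m$, and hence to $z$. Substitute it for the part before $z$.
\end{proof}

\subsection{Proof of Lemma \ref{reroute}}\label{s22}
Call a path \emph{admissible} if it has the same endpoints as $\gamma$ and satisfies (i) and (ii). Its \emph{cost} is the number of its edges that lie on no circuit. Let $\gamma'$ be admissible with minimal cost. Suppose that (iii) fails because of a vertex $y\in D$.

The \emph{strands} are the maximal subpaths of $\gamma'$ contained in $\Lambda\setminus\{y\}$. Each strand has an end adjacent to a vertex outside $\Lambda$. Hence a strand meeting $\Gamma_j$ meets $\Gamma_i$ for all $i\le j$. The two strands next to $y$ meet all of $\Gamma_1,\dots,\Gamma_{m-1}$. Only these circuits are used below. Let $n_j$ be the number of strands meeting $\Gamma_j$.

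A \emph{run} is a connected component of the graph $\gamma'\cap\Gamma_j$, possibly a single vertex. A \emph{rung} is an arc of $\Gamma_j$ between two consecutive runs. Thus a rung meets $\gamma'$ only at its two ends. Since the circuits are disjoint, a subpath of $\gamma'$ joining two different runs contains an edge lying on no circuit.

\medskip
\noindent\textbf{Step 1: Shortcuts.}
No rung joins a strand to itself, and no rung joins the two strands next to $y$. Otherwise we could substitute the rung for the part of $\gamma'$ between its ends and lower the cost. In particular $n_j\ge3$ for all $j<m$.

\medskip
\noindent\textbf{Step 2: A forbidden pattern.}
Let $A,B,C$ be distinct strands. We claim that $B$ cannot contain nine runs, listed in their order along $B$, such that the middle three have a rung to $A$ and the other six have a rung to $C$.

Suppose it does. A vertex is an end of at most two rungs, so each group of three contains two disjoint rungs. We obtain six disjoint rungs with ends $b_1,\dots,b_6$ in this order along $B$. The third and fourth lead to $A$, and the others lead to $C$.

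Close $\gamma'$ into a cycle with an artificial edge between its endpoints. Given two disjoint rungs between two disjoint subpaths, a \emph{switch} adds the rungs and deletes from each subpath the part between the ends of the rungs. If the subpaths lie on different cycles, the result is one cycle. If they lie on the same cycle, the result is either one cycle or two cycles containing one rung each.

Switch along the third and fourth rungs. If two cycles result, then $b_1,b_2$ lie on one and $b_5,b_6$ lie on the other. The strand $C$ is intact and lies on one of them. So either the first two rungs or the last two rungs join different cycles, and we switch along that pair too.

In all cases we end with a single cycle. Only parts of strands have been deleted, so removing the artificial edge gives an admissible path. We have added only circuit edges and have deleted the part of $B$ between $b_3$ and $b_4$. The cost has therefore decreased, which proves the claim.

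\medskip
\noindent\textbf{Step 3: Counting.}
Call a run \emph{mixed} if its two rungs lead to different strands, and call these strands its \emph{labels}. List the runs around $\Gamma_j$. Whenever a strand other than the first two appears for the first time, the preceding run is mixed. So $\Gamma_j$ carries at least $n_j-2\ge n_j/3$ mixed runs.

Fix $i<m$ and use only the circuits $\Gamma_j$ with $i\le j<m$. Declare two strands adjacent if a rung joins them. This defines a simple graph on $n_i$ vertices. It is a minor of $\Z^2$, hence planar, so its degrees sum to at most $6n_i$.

Order the mixed runs of a strand $B$ along $B$. We claim that each of them is among the first five or the last five runs carrying one of its labels. Suppose that a run with labels $A$ and $C$ is not. By symmetry, assume that the third run labelled $C$ comes no later than the third run labelled $A$. Take the first three runs labelled $C$, then the fourth and fifth runs labelled $A$ together with the given run, and finally the last three runs labelled $C$. This is the pattern forbidden in Step 2.

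Hence $B$ has at most $10\deg(B)$ mixed runs, and
\[
T_i:=\sum_{j=i}^{m-1}n_j\le3\cdot10\cdot6\,n_i=180\,n_i .
\]
It follows that $T_{i+1}\le(1-\frac1{180})T_i$ for $i\le m-2$. Since $T_1\le|\Lambda|$,
\[
3\le T_{m-1}\le e^{-(m-2)/180}|\Lambda|\le e^{1/90},
\]
a contradiction. \qed

\section{Repairing a path in any dimension}\label{s3}

In this section $\ell$ is large, $\cG_\ell$ occurs, and $L,M$ refer to the scale $\ell$. We write $X\lesssim Y$ for $X\le(\log\ell)^CY$.

\begin{proposition}\label{repair}
Let $\gamma\subset\Lambda_{\ell^{15}}$ be a path, and let $\cK$ be a set of $k$ closed edges of $\gamma$, with $1\le k\le\ell^{0.54}$. Let $U$ be the set of vertices within distance $k\ell^{0.45}$ of $\cK$. Suppose that $U$ contains no endpoint of $\gamma$, meets no closed edge of $\gamma$ outside $\cK$, and contains at most $2\ell$ vertices of $\gamma$.

Then there is a path $\gamma'$ with the same endpoints and no edge in $\cK$, such that $\gamma'\setminus\gamma$ is open and $\gamma\triangle\gamma'$ consists of at most $k\ell^{0.45}$ edges, all inside $U$.
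\end{proposition}

For $d=2$, apply Proposition \ref{bypass} to the edges of $\cK$ in turn and use $R_e\le L^2$. For the rest of the section let $d\ge3$. Let $t$ be the least power of two above $\ell^{0.44}$, and set
\[
b:=M^2t,\qquad \rho:=\lceil\ell^{0.3}\rceil .
\]

\subsection{Moving a loose end}
Let $Q$ be a finite sequence of distinct vertices. A \emph{link} is an unordered pair of consecutive terms; it need not be an edge. The last term is the \emph{tip}. There are three \emph{moves}:
\begin{itemize}
\item \emph{Extension:} append a vertex that is not in the sequence and is joined to the tip by an open edge.
\item \emph{Retraction:} delete the tip.
\item \emph{Rotation:} choose a term $z$, other than the predecessor of the tip, that is joined to the tip by an open edge, and reverse the part of the sequence after $z$.
\end{itemize}
Moves keep the first term and create only links that are open edges. A retraction or rotation breaks exactly one link, and \emph{the new tip is an endpoint of the broken link}.

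Let $T(x)$ be the least number of moves that brings the tip to $x$, and let $S_s:=\{x:T(x)\le s\}$. For a set $S$, let $\partial S$ be the set of vertices outside $S$ joined to $S$ by an open edge.

\begin{lemma}\label{coarea}
If $Q$ has more than $b+1$ terms, then for all $r\le b$,
\[
\sum_{s<r}|\partial S_s\setminus S_{s+1}|\le2\big(1+\log(r+1)\big)\,|S_r\cap Q| .
\]
\end{lemma}

\begin{proof}
Let $J(s)$ be the number of maximal intervals of $Q$ contained in $S_s$.

Let $z\in\partial S_s\setminus S_{s+1}$, and bring the tip to an open neighbour of $z$ in at most $s$ moves. Then $z$ is in the current sequence and is not the predecessor of the tip, since otherwise one more move would reach $z$. As $z$ has never been the tip, it is a term of $Q$. Now rotate at $z$, which breaks a link at $z$. Among these moves, the first one to break a link at $z$ breaks a link $\{z,z'\}$ of $Q$ and makes $z'$ the tip. So $z$ is next to one of the intervals counted by $J(s+1)$. Hence
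\begin{equation}\label{intervals}
|\partial S_s\setminus S_{s+1}|\le2J(s+1).
\end{equation}

Next let $I$ be a maximal interval of $Q$ in $S_s$, with $s\le b$. Let $x$ minimize $T$ on $I$, and bring the tip to $x$ in $T(x)$ moves. Before the last move no vertex of $I$ has been the tip. The two terms of $Q$ next to $I$ are not in $S_s$, so they have not been the tip either. Thus all links of $Q$ touching $I$ are intact, apart from one link at $x$ broken by the last move if $T(x)>0$.

Successive retractions therefore follow $Q$ from $x$ until they leave $I$. The sequence is too long to be exhausted, and the first vertex reached outside $I$ is not in $S_s$. So $|I|\ge s-T(x)+1$, and consequently $|I|\ge s-T(y)+1$ for every $y\in I$. This gives
\[
J(s)\le\sum_{y\in S_s\cap Q}\frac1{s-T(y)+1}.
\]
Sum over $s\le r$ and use \eqref{intervals}.
\end{proof}

We call the points of $L\Z^d$ \emph{sites}, and call $x+[0,L)^d$ the \emph{cell} of the site $x$. The \emph{canonical path} between two sites moves in $L\Z^d$ and adjusts the coordinates in the order $1,\dots,d$.

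\begin{lemma}\label{target}
Let $o\in\Lambda_{\ell^{16}}$, and let $V$ be a set with at most $3\ell$ vertices in $\Lambda_{3b}(o)$. There is a set $H\subset\Ci\cap\Lambda_{2t}(o)$, disjoint from $V$, with the following properties.
\begin{itemize}
\item[(i)] Any two vertices of $H$ are joined in $H$ by an open path of length at most $b$.
\item[(ii)] Let $Q$ have its tip in $\Ci\cap\Lambda_{10t}(o)$, more than $b+1$ terms in total, and at most $3\ell$ terms in $\Lambda_{3b}(o)$. Then in at most $b$ moves one can either break a link that is not an open edge or bring the tip into $H$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Construction of $H$.}
Call a site $x$ \emph{dirty} if $\Lambda_{2M}(x)$ meets $V$. The box $\Lambda_t(o)$ contains $\lesssim\ell$ dirty sites. It also contains $\gtrsim(t/\rho)^d$ disjoint cubes of $\rho^d$ sites each. Since $\ell\rho/t^d\le2\ell^{-0.02}$, one of these cubes has at most $\rho^{d-1}/(2d)$ dirty sites.

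The canonical path between two independent uniform sites of this cube visits a given site with probability at most $d\rho^{1-d}$. So it avoids all dirty sites with probability at least $1/2$. Hence there are a site $g_0$ and a set $F$ of at least $\rho^d/2$ sites of the cube whose canonical paths from $g_0$ avoid the dirty sites. Let $H$ be the union of the shadows of these paths. It is disjoint from $V$, contains $g^*$ for every $g\in F$, and satisfies (i).

\medskip
\noindent\textbf{Step 2: Growth of $S_s$.}
Let $u$ be the tip of $Q$, and assume that the first alternative in (ii) fails. Each move then displaces the tip along at most two open edges, so $S_s\subset\Ci\cap\Lambda_{2s}(u)$ for $s\le b$.

Let $S$ be one of these sets, and let $\bar S$ be the set of sites $x$ with $x^*\in S$. If the cell of $x$ meets $S$, then by (G1) and (G2) either $x\in\bar S$ or $\partial S$ meets $\Lambda_{2M}(x)$. Thus $|S|\lesssim|\bar S|+|\partial S|$. Likewise, $\partial S$ meets $\Lambda_{2M}(x)$ whenever $x\in\bar S$ has a neighbouring site outside $\bar S$. The isoperimetric inequality in $L\Z^d$ gives $|\bar S|^{1-1/d}\lesssim|\partial S|$. Altogether $|S|^{1-1/d}\lesssim|\partial S|$.

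Now sum the inequality $|\partial S_s|\le|S_{s+1}\setminus S_s|+|\partial S_s\setminus S_{s+1}|$ over $r\le s<2r$ and use Lemma \ref{coarea}. For some $P\lesssim1$ with $P\ge1$, this gives
\[
|S_{2r}|\ge P^{-1}\,r\,|S_r|^{1-1/d}\qquad(2r\le b).
\]
By induction over powers of two, $|S_r|\ge(r/(2^dP))^d$. In particular $|S_t|\gtrsim t^d$.

\medskip
\noindent\textbf{Step 3: Reaching $H$.}
Let $A$ be the set of sites whose cells meet $S_t$. Then $A\subset\Lambda_{3t}(u)$ and $|A|\gtrsim t^d$. Choose $a\in A$ and $g\in F$ independently and uniformly. The $i$-th leg of the canonical path from $a$ to $g$ visits a site $y$ only if $a_j=y_j$ for $j>i$ and $g_j=y_j$ for $j<i$. This has probability $\lesssim t^{-(d-i)}\rho^{-(i-1)}\le\rho^{-2}$.

Join a vertex of $S_t$ in the cell of $a$ to $a^*$ using (G2), and then follow the shadow of the canonical path. We obtain a random open walk from $S_t$ to $H$. It has at most $CMt$ steps and visits any given vertex with probability $\lesssim\rho^{-2}$.

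Suppose that $S_b\cap H=\varnothing$. For $t\le s<b$, consider the last index at which the walk is in $S_s$. When $s$ increases by one, either this index increases or the next vertex of the walk lies in $\partial S_s\setminus S_{s+1}$. Taking expectations and using Lemma \ref{coarea},
\[
b-t-CMt\lesssim\rho^{-2}\sum_{s<b}|\partial S_s\setminus S_{s+1}|\lesssim\rho^{-2}\ell\le\ell^{0.4}.
\]
This is false for large $\ell$, which proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{repair} for $d\ge3$}
Cut $\gamma$ at the edges of $\cK$, and discard the pieces of length at most $(2L+1)^d$. The first and last pieces survive. List the remaining vertices in order, and close the list into a cyclic sequence by an artificial link between the endpoints of $\gamma$.

Call the links between consecutive surviving pieces \emph{gaps}, unless they happen to be open edges. The \emph{length} of a gap $\{u,v\}$ is $\|u-v\|$. There are at most $k$ gaps, of total length $\lesssim k$. Each endpoint of a gap starts an open path of length greater than $(2L+1)^d$, so it lies in $\Ci$ by (G3). Define
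\[
\Phi:=\sum_{\text{gaps }\{u,v\}}\big(5b+\|u-v\|\big)\lesssim kt .
\]

We remove the gaps in rounds. Pick a gap $\{u,v\}$ and open the cycle there, obtaining a sequence that starts at $v$ and has tip $u$. If $\|u-v\|\le10t$, put $o:=v$. Otherwise choose $o$ with $\|o-u\|\le10t$ and $\|o-v\|=\|u-v\|-10t$. Let $H$ be given by Lemma \ref{target}, with $V$ the current set of terms. Proceed as follows.
\begin{enumerate}
\item If another gap can be broken in at most $b$ moves, do so with as few moves as possible, and stop. Otherwise move the tip until it first enters $H$, at a vertex $h_1$.
\item If $o\ne v$, stop.
\item If $o=v$, reverse the sequence, so that $h_1$ is its first term and $v$ is its tip. If another gap can now be broken in at most $b$ moves, do so with as few moves as possible, and stop. Otherwise move the tip until it first enters $H$, at a vertex $h_2$.
\item At this point $h_1$ and $h_2$ are distinct, and they are the only terms in $H$. Extend the sequence inside $H$ until its tip is joined to $h_1$ by an open edge.
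\end{enumerate}
At the end of the round, close the cycle by a link from the tip to the first term. This link is a gap unless it is an open edge. Its endpoints lie in $\Ci$.

If another gap was broken, two gaps have been replaced by at most one. Its length is at most the sum of their lengths plus $4b+2$. If we stopped in (2), the gap has become shorter by at least $8t$. If we reached (4), the gap has disappeared. In every case $\Phi$ has decreased by at least $t$. So there are $\lesssim k$ rounds, each of at most $3b$ moves.

It remains to check the hypotheses of Lemma \ref{target}. A round involves only vertices within distance $Cb$ of an endpoint of the chosen gap. By induction, all rounds involve only vertices within distance $\lesssim kb$ of $\cK$, and $kb\lesssim k\ell^{0.44}$. These vertices lie well inside $U$. Hence the artificial link and the closed edges outside $\cK$ are never reached, and the only breakable links that are not open edges are gaps. The total number of moves is $\lesssim k\ell^{0.44}\le\ell^{0.98}$. So the sequence always has at most $3\ell$ terms in $U$. It also has more than $b+1$ terms, because the first piece had length at least $k\ell^{0.45}$.

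When no gap remains, delete the artificial link. The result is the required path. \qed

\section{Lattice animals and the total influence}\label{s4}

Here $d=2$. We use the following estimate of Can and Nakajima \cite[Lemma 2.6]{CNk}, in the edge version of \cite[Lemma 3.1]{CN}.

\begin{lemma}\label{animal}
Let $k\ge1$, and let $(I_e)$ be Bernoulli variables such that each $I_e$ is independent of those indexed by edges outside $\Lambda_{ak}(e)$. Suppose that $\theta:=\sup_e\E I_e\le Ak^{-2}$. Then, for all $s\ge1$,
\[
\E\Big[\max_{\gamma\subset\Lambda_s,\ |\gamma|\le s}\ \sum_{e\in\gamma}I_e\Big]\le C(a,A)\,s\,k^3\theta^{1/2}.
\]
\end{lemma}

Let $s(\gamma):=\|\gamma_0\|+|\gamma|$. Apply the lemma to $I_e=\I(R_e=k)$, multiply by $k^4$, and sum over $k$. By Proposition \ref{tail},
\begin{equation}\label{sumR}
\E\Big[\max_{s(\gamma)\le s}\ \sum_{e\in\gamma}R_e^4\Big]\le Cs .
\end{equation}

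There are at most $4^m$ paths of length $m$ from a given point, and $n^{1/4}\ge2$. Also, the path of length zero at $0$ is always open. Therefore
\begin{equation}\label{weights}
\sum_{\gamma:\,s(\gamma)=s}w(\gamma)\le Ce^{3n-s},\qquad e^{-3n}\le W_n\le C4^n,
\end{equation}
where the sum includes paths that are not open. Write $\langle\cdot\rangle$ for the average over open paths with weights $w(\gamma)/W_n$, and put
\[
c_e(\gamma):=R_e^2\big(1+n^{1/4}\,\I(\gamma_0\in\Lambda_{R_e}(e))\big).
\]

\begin{lemma}\label{oneedge}
If $e$ is open, then $\nabla_e\le C\langle c_e(\gamma)\I(e\in\gamma)\rangle$.
\end{lemma}

\begin{proof}
Let $q_e:=\langle\I(e\in\gamma)\rangle$, so that $\nabla_e=-\log(1-q_e)$. If $q_e\le1/2$, then $\nabla_e\le2q_e$ and we are done.

Suppose that $q_e>1/2$. Proposition \ref{bypass} maps each open path $\gamma\ni e$ to an open path $\gamma'$ avoiding $e$, with $w(\gamma')\ge e^{-Cc_e(\gamma)}w(\gamma)$. The two paths differ only in $\Lambda_{R_e+1}(e)$, so the map is at most $e^{CR_e^2}$-to-one. By Jensen's inequality, conditionally on $e\in\gamma$,
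\[
1-q_e\ge e^{-CR_e^2}\big\langle e^{-Cc_e(\gamma)}\I(e\in\gamma)\big\rangle
\ge\tfrac12\exp\big(-CR_e^2-2C\langle c_e(\gamma)\I(e\in\gamma)\rangle\big).
\]
Since $1\le R_e^2\le2\langle c_e(\gamma)\I(e\in\gamma)\rangle$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infl}]
The variable $\nabla_e$ is independent of the state of $e$, and $c_e\ge1$. Hence Lemma \ref{oneedge} and Jensen's inequality give
\[
\sum_e\E[\nabla_e+\nabla_e^2]\le C\,\E\Big\langle\sum_{e\in\gamma}c_e(\gamma)^2\Big\rangle\le C\,\E\big\langle X_{s(\gamma)}\big\rangle,
\]
where
\[
X_s:=\max_{s(\gamma)\le s}\sum_{e\in\gamma}R_e^4+n^{1/2}\max_{x\in\Lambda_s}Y(x),\qquad
Y(x):=\sum_eR_e^4\,\I(x\in\Lambda_{R_e}(e)).
\]
By Proposition \ref{tail} and Minkowski's inequality, $\E Y(x)^4\le C$. So $\E\max_{x\in\Lambda_s}Y(x)\le Cs^{1/2}$. Together with \eqref{sumR}, this gives $\E X_s\le Cs$ for $s\ge n$. Finally, by \eqref{weights},
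\[
\E\big\langle X_{s(\gamma)}\big\rangle\le\E X_{7n}+C\sum_{s>7n}e^{6n-s}\,\E X_s\le Cn. \qedhere
\]
\end{proof}

\section{Comparison of $Z_n^*$ and the penalized partition function}\label{s5}

Again $d=2$. We must turn an open path with arbitrary length and starting point into one of length $n$ from $0^*$. To lengthen a path we insert a long hairpin at an extreme edge, a variant of an argument of Kesten \cite{K63}.

\begin{proposition}\label{normalize}
Let $n$ be large and assume $\cG_n$. If $m\ge1$ and $\|x\|+m\le7n$, then
\[
Z_m(x)\le4^{(m-n)_+}\,e^{(\|x\|+1)L^8}\,Z_n^* .
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be an open path of length $m$ from $x$, and put $r:=(\|x\|+1)L^7$.

\medskip
\noindent\textbf{Step 1: Lengthening.}
This step is skipped if $m\ge n+r$. Some side of the bounding rectangle of $\gamma$ contains an edge of $\gamma$. Indeed, a side without such an edge must contain an endpoint whose edge points inwards from that side, and each endpoint can serve only one side. By symmetry, let the edge be $\{(a,a'),(a,a'+1)\}$, on the right side.

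From $(a,a'+1)$, step to the right and take a shortest lattice path to $z^*$, where $z=(a+3M,a'+3M)$. Then follow the shadow of the horizontal segment of length $n^2$ to the right of $z$. Do the same from $(a,a')$ with $z=(a+3M,a'-3M)$. After their first steps, the two walks lie in the disjoint quadrants $\{y_1>a,\ y_2>a'\}$ and $\{y_1>a,\ y_2\le a'\}$.

Erase the loops of each walk chronologically. This preserves the order of the pieces of the shadow. So each resulting path makes at most $CM^2$ steps between its first visits to two consecutive columns.

For $j\ge2$, stop both paths at their first visits to the column $a+j$, join them along that column, and substitute the result for the chosen edge. This gives a path with at most $CM$ closed edges. Its length is at most $m+CM^2$ for $j=2$, and it changes by at most $CM^2\le r$ when $j$ increases by one. Choose $j$ so that the length lies in $[n+r,n+2r]$.

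\medskip
\noindent\textbf{Step 2: Moving the starting point and removing closed edges.}
Let $x=x_0,\dots,x_i=0$ be a shortest lattice path. Use Proposition \ref{root} to move the starting point successively to $x_0^*,\dots,x_i^*=0^*$. After the last application, every remaining closed edge $e$ satisfies $0^*\notin\Lambda_{L^2}(e)$. Remove these edges using Proposition \ref{bypass}, which keeps the starting point.

This step changes at most $C(\|x\|+1)L^6+CML^4\le r$ edges. In particular, all intermediate paths have length at least $n$.

\medskip
\noindent\textbf{Step 3: Counting.}
We now have an open path from $0^*$ with length between $n$ and $n+(m-n)_++3r$. Keep its first $n$ steps. Given these steps, there are at most $2\cdot4^{(m-n)_++3r}$ choices for the discarded end. There are at most $(Cn^6)^r$ choices for the edges changed in Step 2, since these lie in $\Lambda_{n^3}$. There are at most $n^7$ choices for the hairpin, which is determined by an edge, a side and $j$. These data determine $\gamma$. Since $Cr\log n\le(\|x\|+1)L^8$, the bound follows.
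\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By \eqref{weights} we always have $|\log W_n-\log Z_n^*|\le Cn$, so we may take $n$ large. Assume $\cG_n$. Then $W_n\ge e^{-n^{1/4}L}Z_n^*$ by (G1). Paths of length zero and paths with $s(\gamma)>7n$ contribute at most $1$ to $W_n$. Proposition \ref{normalize} gives
\[
W_n\le1+e^{L^8}Z_n^*\sum_{x,m}e^{-(n^{1/4}-L^8)\|x\|}\,4^{(m-n)_+}e^{-3|m-n|}\le Ce^{L^8}Z_n^* .
\]
So $|\log W_n-\log Z_n^*|\le2n^{1/4}L$ on $\cG_n$. The theorem now follows from \eqref{good}.
\end{proof}

\section{Comparison of $Z_n^*$ and the truncated bridges}\label{s6}

Let $d\ge2$ and drop $p$ from the notation. Talagrand's inequality \cite{Ta} states that a convex $K$-Lipschitz function of independent $[0,1]$-valued variables deviates from its mean by more than $s$ with probability at most $Ce^{-cs^2/K^2}$.

Replace $\mathrm{cl}(\gamma)$ by $\sum_{e\in\gamma}(1-\omega_e)$, with $\omega_e\in[0,1]$. Then $\log B_\ell(x)$ is convex in $\omega$. Its partial derivatives are $\ell^{0.47}q_e$, where $0\le q_e\le1$ and $\sum_eq_e=\ell$. So it is $\ell^{0.97}$-Lipschitz. By a union bound and \eqref{good}, the event
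\[
\mathcal E_\ell:=\cG_\ell\cap\big\{|\log B_\ell(x)-\ell g(\ell)|\le\ell^{0.98}\text{ for all }x\in\Lambda_{\ell^{20}}\big\}
\]
has probability at least $1-Ce^{-c\log^2\ell}$.

\begin{lemma}\label{upper}
Let $n$ be large, and assume $\mathcal E_\ell$ for all $\ell\in[n^{1/3},n]$. Then
\[
\log Z_n(x)\le nG(n)+2n^{1-1/150}\qquad\text{for all }x\in\Lambda_{2n^4}.
\]
\end{lemma}

\begin{proof}
We use the Hammersley--Welsh decomposition \cite{HW}. Cut a path at a vertex with minimal first coordinate, and read both parts from that vertex. Cut each part at its last visit to the maximum of the first coordinate, cut the remainder at its last visit to its minimum, and so on. Read from left to right, every piece is a bridge.

In each part the widths decrease strictly from the second piece onwards. So each width occurs at most four times in total. Hence there are at most $C\sqrt n$ pieces, and the pieces shorter than $n^{1/3}$ have total length at most $8n^{2/3}$.

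The lengths and left endpoints of the pieces can be chosen in at most $e^{C\sqrt n\log n}$ ways. The short pieces can be chosen in at most $(2d)^{8n^{2/3}}$ ways. An open piece of length $\ell\ge n^{1/3}$ with left endpoint $y$ can be chosen in at most $B_\ell(y)\le\exp(\ell G(n)+\ell n^{-1/150})$ ways. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lower}
Let $\ell$ be large and assume $\mathcal E_\ell$. Then $\log Z_N^*\ge N(g(\ell)-\ell^{-0.01})$ for all $N\in[\ell^2,\ell^{12}]$.
\end{lemma}

\begin{proof}
Since $Z_N^*\ge1$, we may assume that $g(\ell)>0$. Call a bridge of length $\ell$ \emph{cheap} if it has at most $(\log(2d)+2)\ell^{0.53}$ closed edges. The other bridges contribute at most $e^{-2\ell}$ to $B_\ell(x)$. So every $x\in\Lambda_{\ell^{20}}$ is the start of at least $\frac12e^{\ell g(\ell)-\ell^{0.98}}$ cheap bridges.

Let $h:=\lceil\ell^{0.985}\rceil$. The \emph{connector} from $y$ to $y+h\e_1$ is the loop erasure of the following walk. It goes straight to $y':=y+3M\e_1$ and takes a shortest lattice path to $(y')^*$. It then follows the shadow of the segment from $y'$ to $y'':=y+(h-3M)\e_1$. Finally it takes a shortest lattice path to $y''$ and goes straight to $y+h\e_1$.

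The inner vertices of the connector have first coordinate strictly between those of its ends. Its length lies between $h$ and $CMh$. It has at most $CM$ closed edges, all within distance $CM$ of its ends.

Put $J:=\lceil N/\ell\rceil$. Chain together $J$ cheap bridges separated by connectors, the first bridge starting at $h\e_1$. Add one more connector at each end. In these two, omit the outer lattice part and run the shadow to the outer end of the segment. We obtain a path $\gamma\subset\Lambda_{3N}$ from $0^*$. Different choices of bridges give different paths, so the number of such $\gamma$ is at least
\begin{equation}\label{chains}
\big(\tfrac12e^{\ell g(\ell)-\ell^{0.98}}\big)^J\ge\exp\big(Ng(\ell)-CN\ell^{-0.02}\big).
\end{equation}

Let $\cK_i$ consist of the closed edges of the $i$-th bridge and those at the adjacent ends of its two connectors. Then $|\cK_i|\le C\ell^{0.53}$. The corresponding set $U_i$ in Proposition \ref{repair} lies within distance $C\ell^{0.98}$ of the slab spanned by the $i$-th bridge. These slabs are at distance $h$ from each other. So the sets $U_i$ are disjoint, they contain no endpoint of $\gamma$, and $U_i$ meets no closed edge of $\gamma$ outside $\cK_i$. Also, $U_i$ contains at most $\ell+CMh\le2\ell$ vertices of $\gamma$.

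Apply Proposition \ref{repair} to each non-empty $\cK_i$. This changes at most $CJ\ell^{0.98}$ edges and gives an open path from $0^*$. Its length is at least $J\ell+(J-1)h-CJ\ell^{0.98}\ge N$. Its first $N$ steps differ from $\gamma$ in at most $\ell+CJMh\le CMN\ell^{-0.015}$ edges, all in $\Lambda_{4N}$.

Each open path of length $N$ from $0^*$ therefore arises from at most $\exp(CMN\ell^{-0.015}\log\ell)$ paths $\gamma$. Combining this with \eqref{chains} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
With probability at least $1-Ce^{-c\log^2n}$, all the events $\mathcal E_\ell$ with $\ell\in[n^{1/3},n]$ occur. Assume this and let $N\in[n^2,n^4]$. Then $N\in[\ell^2,\ell^{12}]$ for every such $\ell$. Lemma \ref{lower} and $Z_N^*\ge1$ give
\[
N^{-1}\log Z_N^*\ge G(n)-n^{-1/300}.
\]
For the other direction, cut a path of length $N$ into pieces of length $n$ and one shorter remainder. Lemma \ref{upper} gives
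\[
N^{-1}\log Z_N^*\le G(n)+2n^{-1/150}+n^{-1}\log(2d)\le G(n)+n^{-1/300}. \qedhere
\]
\end{proof}

\end{document}
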